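# A short proof of consistency for volume-preserving flat flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Julin and Niinikoski proved that a volume-preserving flat flow starting from a $C^{1,1}$ set keeps a uniform ball condition for a short time, becomes smooth at once, and agrees with the classical flow. We give a short proof of their theorem that uses no regularity of the discrete minimizers. We convolve the signed distance with the kernel of $(1-h\Delta)^{-1}$ and take the sublevel set of the correct volume. This operation almost preserves the ball condition, and the neighbouring level sets trap every minimizer.

## 1. Introduction

Let $N=n+1\ge2$. The volume-preserving mean curvature flow of sets $E_t\subset\mathbb R^N$ is
$$V=-H+\bar H ,\tag{1}$$
where $V$ is the outer normal velocity, $H$ is the mean curvature, and $\bar H$ is its average over $\partial E_t$. We write $\mathrm{II}$ for the second fundamental form, $P$ for the perimeter, and
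$$d_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,\mathbb R^N\setminus E).$$
As usual, sets of finite perimeter are normalized so that $\partial E=\overline{\partial^*E}$.

A nonempty bounded open set $G$ satisfies the *uniform ball condition* $\mathrm{UBC}(r)$ if for each $p\in\partial G$ there is a unit vector $\nu(p)$ with
$$B_r(p-r\nu(p))\subset G,\qquad B_r(p+r\nu(p))\cap G=\emptyset .$$

Fix $E_0$ and put $m=|E_0|$. For a time step $h>0$, let $E^h_t$ be constant on each interval $[kh,(k+1)h)$, with $E_0^h=E_0$. Let $E^h_{t+h}$ be any minimizer, among bounded sets of finite perimeter, of
$$J(F)=P(F)+\frac1h\int_F d_E\,dx+\sigma\,\big||F|-m\big|,\qquad E=E^h_t .\tag{2}$$
This is the scheme of [ATW, LS], adapted to (1) in [MSS] with $\sigma=h^{-1/2}$. We allow any $\sigma=\sigma(h)\in(0,\infty]$ that tends to $\infty$ as $h\to0$. The value $\infty$ stands for the constraint $|F|=m$ used in [J].

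A *flat flow* is a family $(E_t)_{t\ge0}$ such that $E_t^{h_j}\to E_t$ in $L^1$ for a.e. $t$, along some sequence $h_j\to0$. We take the representative that is $L^1$-continuous in $t$ (see [MSS, J]). A *classical solution* on $[0,T_*)$ is a family of bounded open sets $\hat E_t$ that evolves smoothly by (1) for $t>0$, with $\hat E_0=E_0$ and $d_{\hat E_t}\to d_{E_0}$ uniformly as $t\to0$.

**Theorem.** *There is $\kappa=\kappa(n)>0$ with the following property. Let $E_0$ satisfy a uniform ball condition and let $(E_t)$ be any flat flow starting from $E_0$. Suppose that $E_t$ satisfies $\mathrm{UBC}(r)$ for $0\le t\le T$, where $T\ge0$. Put $T'=T+\kappa r^2$.*

**(A)** *$E_t$ satisfies $\mathrm{UBC}(r/2)$ for all $t\le T'$, and $d_{E_t^{h_j}}\to d_{E_t}$ uniformly on $\mathbb R^N\times[0,T']$.*

**(B)** *On $(0,T']$ the flow is a smooth solution of (1), and for every $k\ge0$*
$$|\nabla^k\mathrm{II}|\le C(n,k)\,r^{-1}\big(t^{-k/2}+r^{-k}\big)\quad\text{on }\partial E_t,$$
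$$\sup_{0<t\le T'}t^k\|H_{E_t}\|^2_{H^k(\partial E_t)}\le C(T,n,k,r,|E_0|).$$

**(C)** *If $(\hat E_t)_{t<T_*}$ is a classical solution starting from $E_0$, then $E_t=\hat E_t$ for all $t<T_*$.*

This contains Theorem 1.1 and Corollary 1.2 of Julin and Niinikoski [JN]. The case $T=0$, $r=r_0$ of (A) is their short-time statement, with $T_0=\kappa r_0^2$. The case $T>0$ is their openness statement.

### Previous results

Short-time existence for (1) is classical [ES]. Without the volume constraint, consistency of flat flows goes back to [ATW], where the comparison principle is available. Laux [L] proved weak–strong uniqueness for distributional solutions of (1), but general flat flows are known to be such solutions only under an energy convergence assumption [MSS]. A different scheme, for the anisotropic flow in the plane, is treated in [KLP].

To my knowledge, [JN] is the only previous proof of the regularity and consistency statements above, and it is the one invoked in the recent work [AJJ]. It proceeds through the regularity of the minimizers. It uses Allard's theorem, a two-point maximum principle for the Euler–Lagrange equation, and discrete energy estimates of every order on the moving surfaces.

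### What is new

The proof below needs none of these three ingredients. It also uses neither the Euler–Lagrange equation nor any existence theorem for (1). It rests on two observations, both proved in Proposition 2.

1. The ball condition is expressed by a pair of paraboloid inequalities for $d_G$, and these survive convolution. So a linear scheme loses only $O(h)$ of the radius per step.
2. For the kernel of $(1-h\Delta)^{-1}$, the level sets of the convolution are barriers for (2) up to an error $O(h^2)$, even if $G$ is only $C^{1,1}$. The unknown Lagrange multiplier can shift the strip between two barriers, but it cannot widen it.

Smoothness is then proved only for the limit flow, by interior parabolic estimates. The paper [JN] also proves regularity estimates for the discrete sets $E_t^h$ themselves. Those are not part of its main theorem, and I neither use nor reprove them.

Several ingredients have precedents.

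- Convolution of the signed distance is a known numerical method [ERT], including for area-preserving flows [KEF]. See [IK, CDM] for convergence results without the volume constraint.
- Identity (6) below is an approximate form of Chambolle's equation [C].
- The two-sided competitor in Step 4 of Proposition 2 is modelled on the one used for a speed bound in [JN, Proposition 3.1]. The excess $\Phi$ is familiar from calibration arguments such as [L].
- Shifts that absorb the multiplier appear in [KK, AJJ].
- Equation (11) is the distance-function equation of [EvS], with a forcing term.

### Standard facts used

Write $Q_R=B_R\times(-R^2,0]$. Fix $p>N+2$ and $0<\alpha<1-(N+2)/p$, and let $C^\alpha$ denote the parabolic Hölder space $C^{\alpha,\alpha/2}$. See [M] for (F1) and [LSU, Chapters II and IV] for (F2) and (F3).

**(F1)** For bounded sets of finite perimeter, $P(S\cap S')+P(S\cup S')\le P(S)+P(S')$. Also $\int_S\operatorname{div}X\le P(S)$ for every Lipschitz field $X$ with $|X|\le1$.

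**(F2)** If $\varphi\in W^{2,1}_p(Q_1)$ vanishes near the parabolic boundary, then
$$\|\varphi\|_{C^\alpha}+\|\nabla\varphi\|_{C^\alpha}+\|D^2\varphi\|_{L^p}\le C\|(\partial_t-\Delta)\varphi\|_{L^p}.$$

**(F3)** Let $\psi\in C^{2+\alpha,1+\alpha/2}(Q_R)$ solve $\partial_t\psi-A:D^2\psi=g$, with $|A-I|\le\frac12$. For $R'<R$, the norm $\|D^2\psi\|_{C^\alpha(Q_{R'})}$ is bounded in terms of $N,\alpha,R,R'$, $\sup|\psi|$ and the $C^\alpha(Q_R)$ norms of $A$ and $g$.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $n$, while $C_k$ may also depend on $k$. Matrices carry the operator norm.

## 2. The signed distance

**Lemma 1.** *Let $G$ satisfy $\mathrm{UBC}(r)$ and put $d=d_G$.*

*(a) Every $x$ can be written as $x=p+d(x)\nu$, where $|\nu|=1$ and $d(p+s\nu)=s$ for $|s|\le r$.*

*(b) If $|d(x)|<r$, then $\nabla d(x)=\nu$, and for all $y\in\mathbb R^N$*
$$-\frac{|y|^2}{2(r-d(x))}\le d(x+y)-d(x)-\nabla d(x)\cdot y\le\frac{|y|^2}{2(r+d(x))}.\tag{3}$$
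*On $\{|d|<r\}$ the field $\nabla d$ is locally Lipschitz, with $|D^2d|\le(r-|d|)^{-1}$ and $D^2d\,\nabla d=0$ a.e.*

*(c) If $0\le a,b<r$ and $\{d<-a\}\subset E\subset\{d<b\}$ up to null sets, then $-b\le d_E-d\le a$ on $\mathbb R^N$.*

*(d) Let sets $G_j$ lie in a fixed ball and satisfy $\mathrm{UBC}(r)$, and let $d_{G_j}\to\phi$ locally uniformly. Then $\phi$ is the signed distance of a set $G_\infty$ satisfying $\mathrm{UBC}(r)$, the convergence is uniform on $\mathbb R^N$, and $G_j\to G_\infty$ in $L^1$.*

*Proof.* (a) Take $p\in\partial G$ nearest to $x$, and $\nu=\nu(p)$. If $x\neq p$, the ball $B_{|d(x)|}(x)$ has $p$ on its boundary and is disjoint from one of the balls $B_r(p\pm r\nu)$. Hence $x-p=d(x)\nu$. For $|s|\le r$, the ball $B_{|s|}(p+s\nu)$ lies in one of those two balls, so $d(p+s\nu)=s$.

(b) Put $\rho=r+d(x)$. Since $d$ is 1-Lipschitz and $d(p-r\nu)=-r$,
$$d(x+y)\le-r+|y+\rho\nu|\le-r+\frac{|y+\rho\nu|^2+\rho^2}{2\rho}=d(x)+\nu\cdot y+\frac{|y|^2}{2\rho}.$$
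The lower bound is symmetric. The Hessian bound follows by mollifying (3), and the last identity by differentiating $|\nabla d|^2=1$.

(c) For $|s|<r$, the distance from $x$ to $\partial\{d<s\}=\{d=s\}$ is at least $|d(x)-s|$, and the point $p+s\nu$ attains this value. So the signed distance of $\{d<s\}$ is $d-s$. By our normalization of $E$, we have $\{d<-a\}\subset E\subset\{d\le b\}$ exactly. Hence $d-b\le d_E\le d+a$.

(d) The limit $\phi$ is 1-Lipschitz and inherits property (a) by compactness. So $G_\infty=\{\phi<0\}$ contains $B_r(p-r\nu)$ and misses $B_r(p+r\nu)$. In particular $p\in\partial G_\infty$, and
$$|\phi(x)|\le\operatorname{dist}(x,\partial G_\infty)\le|x-p|=|\phi(x)|.$$
Thus $\phi=d_{G_\infty}$, and taking $x\in\partial G_\infty$ gives $\mathrm{UBC}(r)$. For $\varepsilon>0$ and large $j$ we have $\{\phi<-\varepsilon\}\subset G_j\subset\{\phi<\varepsilon\}$. This gives $L^1$ convergence and, by (c), uniform convergence. ∎

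We measure the distance between two sets by the *width*
$$\omega(E,G)=\sup(d_E-d_G)_++\sup(d_G-d_E)_+ .$$
It lies between $\|d_E-d_G\|_\infty$ and $2\|d_E-d_G\|_\infty$. In the situation of (c) it is at most $a+b$.

## 3. One time step

**Proposition 2.** *There are $\varepsilon_0,C_0>0$, depending only on $n$, with the following property. Let $G$ satisfy $\mathrm{UBC}(r)$, with $|G|=m$, and let $h\le\varepsilon_0r^2$. Then there are a set $G'$, a function $u\in C^2(\mathbb R^N)$ and a number $\lambda$ with $|\lambda|\le C_0/r$ such that:*

*(i) $G'$ satisfies $\mathrm{UBC}(r-C_0h/r)$, $|G'|=m$, and $\|d_{G'}-d_G\|_\infty\le C_0h/r$.*

*(ii) On $\{|d_G|\le r/5\}$ we have $|u-d_G|\le C_0h/r$ and*
$$\Big|\frac{d_{G'}-d_G}{h}-\Delta u+\lambda\Big|\le\frac{C_0}{r^2}\Big(|d_G|+\frac hr\Big).$$

*(iii) If $\omega(E,G)\le r/10$ and $\sigma\ge|\lambda|$, then every minimizer $F$ of (2) satisfies*
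$$\omega(F,G')\le\Big(1+\frac{C_0h}{r^2}\Big)\,\omega(E,G)+\frac{C_0h^2}{r^3}.$$

*Proof.* Dilation by $1/r$ replaces $(h,\sigma)$ by $(h/r^2,\sigma r)$. So we may assume that $r=1$ and $h$ is small. Write $d=d_G$.

**Step 1: truncation.** Fix a smooth odd function $\theta$ with $0\le\theta'\le1$, such that $\theta(s)=s$ for $|s|\le\frac34$ and $\theta$ is constant on $[\frac78,\infty)$. Put $f=\theta\circ d$. By Lemma 1(b), $f\in C^{1,1}(\mathbb R^N)$, with $|\nabla f|\le1$ and $|D^2f|\le C$. We claim that for all $x,y$,
$$\pm\big(f(x+y)-f(x)-\nabla f(x)\cdot y\big)\le\tfrac12\big(1\mp f(x)+Cf(x)^2\big)|y|^2.\tag{4}$$

Let $U=\{|d|<\frac12\}$. For $x\notin U$ we have $\frac12\le|f(x)|\le1$, so (4) holds once $C$ is large.

For $x\in U$, consider the upper paraboloid in (3),
$$\Pi(y)=d(x)+\nabla d(x)\cdot y+\frac{|y|^2}{2(1+d(x))}.$$
Its minimum is $(d(x)-1)/2\ge-\frac34$. Hence $f(x+y)\le\theta(\Pi(y))\le\Pi(y)$. Since $(1+s)^{-1}\le1-s+2s^2$ for $|s|\le\frac12$, this proves (4) with the upper sign. The lower sign is symmetric.

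**Step 2: convolution.** Let $\Gamma_t$ be the heat kernel, and let
$$K=\int_0^\infty e^{-s}\,\Gamma_{hs}\,ds$$
be the kernel of $(1-h\Delta)^{-1}$. It is a probability density with $\int|z|^2K(z)\,dz=2Nh$. The function $u=K*f$ is $C^2$ and satisfies
$$u-h\Delta u=f,\qquad|\nabla u|\le1,\qquad|D^2u|\le C,\qquad|u-f|\le Ch.$$
Put $X=\nabla u/\max\{|\nabla u|,\frac12\}$. Then $|X|\le1$ and $X$ is $C$-Lipschitz.

Fix $x\in U$ and put $\nu=\nabla f(x)$. For every unit vector $e$ and a.e. $z$,
$$1-\nabla f(x-z)\cdot\nu\le C|z|^2,\qquad|D^2f(x-z)e\cdot e|\le C\big(|e-\nu|^2+|z|^2\big).$$
Both bounds are trivial for $|z|\ge\frac14$. For $|z|<\frac14$ they hold because $\nabla f(x-z)$ is a unit vector within $C|z|$ of $\nu$, and it lies in the kernel of the symmetric matrix $D^2f(x-z)$.

Integrating the first bound against $K$ gives
$$1-Ch\le\nabla u(x)\cdot\nu\le|\nabla u(x)|\le1\qquad(x\in U).\tag{5}$$
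So $X=\nabla u/|\nabla u|$ in $U$, and $|X(x)-\nu|^2\le Ch$. Integrating the second bound with $e=X(x)$ now gives $|D^2u\,X\cdot X|\le Ch$. Therefore, in $U$,
$$\operatorname{div}X=\frac{\Delta u-D^2u\,X\cdot X}{|\nabla u|}=\Delta u+O(h).$$
Since $f=d$ there, we obtain
$$d+h\operatorname{div}X=u+O(h^2)\qquad\text{in }U.\tag{6}$$

**Step 3: proof of (i) and (ii).** We have $\{u<-Ch\}\subset G\subset\{u<Ch\}$. By (5), the volume of $\{u<s\}$ is continuous in $s$ for $|s|\le\frac14$. So there is $c=O(h)$ with $|\{u<c\}|=m$. Define
$$\lambda=c/h,\qquad v=u-c,\qquad V_s=\{v<s\},\qquad G'=V_0 .$$
Since $|v-f|\le Ch$, the set $\{|v|\le\frac14\}$ lies in $U$. Hence, for $|s|\le\frac14$, the set $V_s$ is bounded and has $C^2$ boundary $\{v=s\}$ with outer normal $X$. Also $\{d<-Ch\}\subset G'\subset\{d<Ch\}$, so $\|d_{G'}-d\|_\infty\le Ch$ by Lemma 1(c).

Let $x\in\partial G'$. Then $K*f(x)=c=O(h)$ and $f(x)=O(h)$. From $f(x-z)^2\le2f(x)^2+2|z|^2$ we get $K*(f^2)(x)\le Ch$. Convolving (4) with $K$ therefore gives
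$$|v(x+y)-\nabla u(x)\cdot y|\le\tfrac12(1+Ch)|y|^2\qquad\text{for all }y.$$
Put $\rho=|\nabla u(x)|/(1+Ch)$. The inequality shows that $v<0$ on $B_\rho(x-\rho X(x))$ and $v>0$ on $B_\rho(x+\rho X(x))$. By (5), $\rho\ge1-Ch$. This proves (i).

The functions $v$ and $d_{G'}$ have the same sign, and
$$|v|\le|d_{G'}|\le(1+Ch)|v|\qquad\text{on }\{|v|\le\tfrac14\}.\tag{7}$$
The first inequality holds because $|\nabla v|\le1$. For the second, follow the integral curve of $\pm X$ to $\{v=0\}$; along it, $|v|$ decreases at rate at least $1-Ch$ by (5).

On $\{|d|\le\frac15\}$ we have $v=d+h(\Delta u-\lambda)$ and $|v|\le|d|+Ch\le\frac14$. So (7) gives (ii).

**Step 4: proof of (iii).** Take $C_1$ larger than the constant in (6), and put
$$a=\sup(d_E-d)_++C_1h^2,\qquad b=\sup(d-d_E)_++C_1h^2,\qquad L=a+b\le\tfrac15 .$$
Let $q=d_E+h\operatorname{div}X-c$. By (6), $v-b<q<v+a$ in $U$. Outside $U$, both $q$ and $v$ have the sign of $d$ and modulus greater than $\frac14$. Hence, for $|s|\le\frac14$,
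$$q>s-b\quad\text{a.e. outside }V_s,\qquad q<s+a\quad\text{a.e. in }V_s.\tag{8}$$

Split the energy as
$$hJ(S)=h\,\Phi(S)+\int_Sq\,dx+\Psi(|S|),\tag{9}$$
where
$$\Phi(S)=P(S)-\int_S\operatorname{div}X\,dx,\qquad\Psi(\mu)=h\big(\lambda\mu+\sigma|\mu-m|\big).$$
By (F1), $\Phi\ge0$ and $\Phi(S\cap S')+\Phi(S\cup S')\le\Phi(S)+\Phi(S')$. By the divergence theorem, $\Phi(V_s)=0$ for $|s|\le\frac14$. So neither intersection nor union with such a $V_s$ increases $\Phi$. Since $\sigma\ge|\lambda|$, the function $\Psi$ is nonincreasing on $[0,m]$ and nondecreasing on $[m,\infty)$.

Consider the competitors
$$F_s=(F\cap V_s)\cup V_{s-L},\qquad0\le s\le L .$$
They satisfy $\Phi(F_s)\le\Phi(F)$. Their volume is continuous in $s$, and $|F_0|\le m\le|F_L|$ because $F_0\subset V_0\subset F_L$. So we can choose $s$ such that one of the following holds:

- $|F_s|=|F|$;
- $s=L$ and $m\le|F_s|<|F|$;
- $s=0$ and $|F|<|F_s|\le m$.

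(If $\sigma=\infty$, only the first case occurs.) In each case,
$$\Psi(|F_s|)\le\Psi(|F|)\qquad\text{and}\qquad(s-b)\big(|F_s|-|F|\big)\le0 .$$

By (8), we have $q>s-b$ on $F\setminus F_s$. On $F_s\setminus F\subset V_{s-L}$ we have $q<s-L+a=s-b$. If $|F_s\triangle F|>0$, it follows that
$$\int_{F_s}q-\int_Fq<(s-b)\big(|F_s|-|F|\big)\le0 .$$
Then (9) gives $J(F_s)<J(F)$, which contradicts minimality.

Thus $F=F_s$, and so $V_{s-L}\subset F\subset V_s$, up to null sets. By (7),
$$\{d_{G'}<-(1+Ch)(L-s)\}\subset F\subset\{d_{G'}<(1+Ch)s\}.$$
Lemma 1(c) gives $\omega(F,G')\le(1+Ch)L$. Since $L=\omega(E,G)+2C_1h^2$, this proves (iii). ∎

## 4. Passage to the limit: proof of (A)

Put $\kappa=1/(8C_0)$, $\tau=\kappa r^2$ and $d(x,t)=d_{E_t}(x)$. Along with (A), we prove that on $[0,T']$ we have $|E_t|=m$ and $|\partial_td|\le C/r$, and that there is a bounded function $\lambda(t)$ with
$$|\partial_td-\Delta d+\lambda(t)|\le Cr^{-2}|d|\qquad\text{a.e. in }\Omega=\{|d|<r/10\}.\tag{10}$$

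It suffices to prove all this on $[t_0,t_0+\tau]$ under the assumptions
$$t_0\le T,\qquad|E_{t_0}|=m,\qquad\omega(E^{h_j}_{t_0},E_{t_0})\to0 .$$
These hold for $t_0=0$. We can then apply the result successively to the multiples of $\tau$ in $[0,T]$, and finally to $t_0=T$.

Let $h=h_j$ be small. Put $G_0=E_{t_0}$ and $G_{k+1}=G_k'$, and let $u_k,\lambda_k$ be as in Proposition 2. By (i) and induction, as long as $kh\le2\tau$, the set $G_k$ has volume $m$ and satisfies the ball condition with radius
$$r-2C_0kh/r\ge r/2 .$$
In particular $|\lambda_k|\le2C_0/r\le\sigma(h)$.

Put $\omega_k=\omega(E^h_{t_0+kh},G_k)$. As long as $\omega_k\le r/20$, part (iii) gives
$$\omega_{k+1}\le(1+Ch/r^2)\,\omega_k+Ch^2/r^3 .$$
By induction, $\omega_k\le C(\omega_0+h/r)$ for all $kh\le2\tau$. This bound tends to $0$ as $j\to\infty$.

Let $D^h(x,t)$ be piecewise affine in $t$, with $D^h(\cdot,t_0+kh)=d_{G_k}$. It is 1-Lipschitz in $x$ and, by (i), $C/r$-Lipschitz in $t$. So a subsequence converges locally uniformly to a function $D$. By Lemma 1(d), $D(\cdot,t)$ is the signed distance of a set $G(t)$ of volume $m$ satisfying $\mathrm{UBC}(r/2)$. The convergence is uniform in $x$, and hence in $(x,t)$ by the Lipschitz bound.

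For $t\in[t_0,t_0+\tau]$, the set $E^h_t$ equals $E^h_{t_0+kh}$ for some $k\geq 0$ with $|t_0+kh-t|\le h$. The bound on $\omega_k$ thus shows that $d_{E^h_t}\to D(\cdot,t)$ uniformly in $(x,t)$. Hence $E_t=G(t)$ for a.e. $t$, and then for every $t$, because both families are $L^1$-continuous. So $D=d$, whichever subsequence was chosen. This proves (A), the volume identity and the bound on $\partial_td$.

Finally, let $u^h$ and $\lambda^h$ equal $u_k$ and $\lambda_k$ on the $k$-th time interval. On compact subsets of $\Omega$, part (ii) shows that $u^h\to d$ uniformly and that
$$|\partial_tD^h-\Delta u^h+\lambda^h|\le Cr^{-2}|d|+o(1).$$
Let $\lambda$ be a weak-$*$ limit point of $\lambda^h$ in $L^\infty$. The expression inside the absolute value is linear, so it passes to the limit in distributions. This gives (10). ∎

## 5. Smoothness: proof of (B)

**Step 1: the equation for $d$.** In $\Omega$ we have $|D^2d|\le3/r$ by Lemma 1(b). We claim that
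$$\partial_td=\mathcal H(d,D^2d)-\lambda(t)\quad\text{a.e. in }\Omega,\qquad\mathcal H(z,M):=\operatorname{tr}\big[M(I-zM)^{-1}\big].\tag{11}$$

Call a point *good* at time $t$ if $\partial_td$ and $D^2d$ exist there classically and (10) holds there. Fix a time $t$ at which almost every point of $\{|d(\cdot,t)|<r/10\}$ is good. By Rademacher's theorem, almost every $t$ has this property.

For $0<\rho<1$, the map $x\mapsto y=x-\rho\,d(x)\nabla d(x)$ has the locally Lipschitz inverse $y\mapsto y+\frac{\rho}{1-\rho}d(y)\nabla d(y)$. So for a.e. $x$, both $x$ and its images $y$ for all rational $\rho$ are good.

The function $t'\mapsto|d(x,t')-d(y,t')|$ is at most $|x-y|$, with equality at $t'=t$. Hence $\partial_td(y)=\partial_td(x)$. Next, differentiate the identity $\nabla d(x-\rho\,d\nabla d)=\nabla d(x)$ and use $D^2d(y)\nabla d(y)=0$. This gives
$$D^2d(y)=D^2d(x)\big(I-\rho\,d(x)D^2d(x)\big)^{-1}.$$
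Insert both identities in (10) at $y$, and let $\rho\to1$. Since $d(y)=(1-\rho)d(x)\to0$, we obtain (11).

**Step 2: interior estimates.** Fix $t_0\in(0,T']$ and $x_0\in\partial E_{t_0}$, with outer normal $\nu$. Put $\ell=\min\{\sqrt{t_0},\eta r\}$, where the small constant $\eta=\eta(n)$ is chosen below. On $Q_1$ define
$$w(y,s)=\frac r{\ell^2}\Big(d(x_0+\ell y,\,t_0+\ell^2s)-\ell\,\nu\cdot y\Big),\qquad z=\frac dr=\frac\ell r\,\nu\cdot y+\frac{\ell^2}{r^2}\,w .$$
The Lipschitz bounds on $d$ give $|z|\le2\eta$ for small $\eta$, so we stay in $\Omega$. Thus $|D^2w|+|\partial_sw|\le C$. Since $w$ and $\nabla w$ vanish at the origin, $|w|\le C$, and by interpolation $|\nabla w|\le C$. These constants do not depend on $\eta$. Equation (11) becomes
$$\partial_sw=\mathcal H(z,D^2w)-r\lambda .\tag{12}$$

Let $\psi$ be a difference quotient of $w$ in a spatial direction. The multiplier cancels, because it depends only on time. Since $\partial_M\mathcal H=(I-zM)^{-2}$, we get in $Q_{3/4}$
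$$\partial_s\psi-A:D^2\psi=g,\qquad|A-I|\le C\eta,\qquad|g|+|\psi|+|\nabla\psi|\le C.\tag{13}$$
Let $\zeta$ be a cutoff that equals $1$ on $Q_{1/2}$ and vanishes outside $Q_{2/3}$. Then
$$(\partial_s-\Delta)(\zeta\psi)=(A-I):D^2(\zeta\psi)+O(1).$$
Apply (F2), and fix $\eta$ so small that the first term on the right is absorbed and $|A-I|\le\frac12$. Letting the increment tend to $0$, we find that $w$, $\nabla w$ and $D^2w$ are bounded by $C$ in $C^\alpha(Q_{1/2})$.

Now suppose that $k\ge2$ and that the spatial derivatives of $w$ of order at most $k$ are bounded by $C_k$ in $C^\alpha(Q_{2^{1-k}})$. Apply $k-2$ spatial derivatives to (12), and then one difference quotient. The result is a linear equation of the form (13) for the difference quotient of $D^{k-2}w$. Its coefficients and right-hand side involve only derivatives of $w$ of order at most $k$, so they are bounded in $C^\alpha$. By (F3), the same statement holds for $k+1$.

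Thus all spatial derivatives of $d$ are continuous near $(x_0,t_0)$, and scaling back gives
$$|D^{k+2}d(x_0,t_0)|\le C_k\,r^{-1}\ell^{-k}\qquad(k\ge0).\tag{14}$$

**Step 3: conclusion.** By (11), at each Lebesgue point $t$ of $\lambda$ the boundary moves with velocity $V=-\partial_td=\lambda(t)-H$. The volume is constant, so $\int_{\partial E_t}V=0$. Hence $\lambda=\bar H$, which is continuous for $t>0$. If the spatial derivatives of $d$ are $C^j$ in time, then so is $\bar H$, and by (11) they are $C^{j+1}$ in time. So the flow is a smooth solution of (1) on $(0,T']$.

On $\partial E_t$ we have $\mathrm{II}=D^2d$. Covariant derivatives are computed by differentiating and projecting with $I-\nabla d\otimes\nabla d$. So $\nabla^k\mathrm{II}$ is a sum of contractions of copies of $\nabla d$ with products
$$D^{j_1+2}d\otimes\cdots\otimes D^{j_i+2}d,\qquad i\ge1,\quad j_1+\dots+j_i=k+1-i .$$
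By (14) and $\ell\le r$, each product is at most $C_kr^{-1}\ell^{-k}$. This is the pointwise estimate in (B).

For the Sobolev estimate, apply the divergence theorem to the gradient of $f=\frac r2\,\theta(2d/r)$. It gives $P(E_t)=\int_{E_t}\Delta f\le Cm/r$. Therefore
$$t^k\|H_{E_t}\|^2_{H^k(\partial E_t)}\le C_k\,\frac m{r^3}\sum_{j=0}^k\big(t^{k-j}+t^kr^{-2j}\big),$$
which is bounded on $(0,T']$ by a constant depending only on $T,n,k,r$ and $m$. ∎

## 6. Consistency: proof of (C)

Suppose that, for some $T<T_*$, the two flows agree on $[0,T]$ and satisfy $\mathrm{UBC}(r)$ there. We show that they agree for $t<\min\{T+\kappa r^2,T_*\}$. The argument is the continuous version of the width estimate.

By (A) and (B), $d$ is smooth in $\Omega\cap\{t>0\}$, so (10) holds everywhere there. Let $\hat H$ and $\hat\lambda$ be the mean curvature of $\partial\hat E_t$ and its average. Put
$$b(t)=\max_{\overline{\hat E_t}}d(\cdot,t),\qquad a(t)=\max_{\mathbb R^N\setminus\hat E_t}\big(-d(\cdot,t)\big).$$
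These functions are continuous, locally Lipschitz for $t>0$, and zero at $t=T$. They are nonnegative because $|\hat E_t|=m=|E_t|$.

Suppose that $a(t)+b(t)<r/10$ and that $a'(t)$ and $b'(t)$ exist. A point $x$ realizing $b(t)$ lies on $\partial\hat E_t$, and there $\hat E_t$ touches $\{d=b\}$ from inside. So the outer normal of $\hat E_t$ at $x$ is $\nabla d$, and $\hat H\ge\Delta d$ at $x$.

Let $x(t')\in\partial\hat E_{t'}$ be the normal trajectory through $x$. Then $b(t')\ge d(x(t'),t')$, with equality at $t'=t$. Hence, by (10),
$$b'=\partial_td-\hat H+\hat\lambda\le\hat\lambda-\lambda+Cr^{-2}b .$$
Symmetrically, $a'\le\lambda-\hat\lambda+Cr^{-2}a$. The multipliers cancel in the sum:
$$(a+b)'\le Cr^{-2}(a+b).$$
By Gronwall's lemma $a=b=0$, that is, $E_t=\hat E_t$.

Taking $T=0$ shows that the flows agree on an initial interval. Now fix $T_1<T_*$. The sets $\hat E_t$ with $t\le T_1$ satisfy $\mathrm{UBC}(r)$ for a single $r>0$. Near $t=0$ this follows from (A), and afterwards from smoothness and compactness. Finitely many steps of length $\kappa r^2/2$ then give $E_t=\hat E_t$ on $[0,T_1]$. ∎

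## References

[AJJ] V. Arya, S. Jeon, V. Julin, *Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions*, arXiv:2603.24091.

[ATW] F. Almgren, J. E. Taylor, L. Wang, *Curvature-driven flows: a variational approach*, SIAM J. Control Optim. 31 (1993), 387–438.

[C] A. Chambolle, *An algorithm for mean curvature motion*, Interfaces Free Bound. 6 (2004), 195–218.

[CDM] A. Chambolle, D. De Gennaro, M. Morini, *Elementary discrete diffusion/redistancing schemes for the mean curvature flow*, arXiv:2506.05946.

[ERT] S. Esedoḡlu, S. Ruuth, R. Tsai, *Diffusion generated motion using signed distance functions*, J. Comput. Phys. 229 (2010), 1017–1042.

[ES] J. Escher, G. Simonett, *The volume preserving mean curvature flow near spheres*, Proc. Amer. Math. Soc. 126 (1998), 2789–2796.

[EvS] L. C. Evans, J. Spruck, *Motion of level sets by mean curvature II*, Trans. Amer. Math. Soc. 330 (1992), 321–332.

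[IK] K. Ishii, M. Kimura, *Convergence of a threshold-type algorithm using the signed distance function*, Interfaces Free Bound. 18 (2016), 479–522.

[J] V. Julin, *Flat flow solution to the mean curvature flow with volume constraint*, Adv. Calc. Var. (2024), doi:10.1515/acv-2023-0047.

[JN] V. Julin, J. Niinikoski, *Consistency of the flat flow solution to the volume preserving mean curvature flow*, Arch. Ration. Mech. Anal. 248 (2024), Art. 1; arXiv:2206.05002.

[KEF] C. Kublik, S. Esedoḡlu, J. A. Fessler, *Algorithms for area preserving flows*, SIAM J. Sci. Comput. 33 (2011), 2382–2401.

[KK] I. Kim, D. Kwon, *Volume preserving mean curvature flow for star-shaped sets*, arXiv:1808.04922.

[KLP] A. Kubin, D. A. La Manna, E. Pasqualetto, *A variational approach to the volume-preserving anisotropic mean curvature flow in 2D*, arXiv:2508.03134.

[L] T. Laux, *Weak-strong uniqueness for volume-preserving mean curvature flow*, arXiv:2205.13040.

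[LS] S. Luckhaus, T. Sturzenhecker, *Implicit time discretization for the mean curvature flow equation*, Calc. Var. Partial Differential Equations 3 (1995), 253–271.

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge Univ. Press, 2012.

[MSS] L. Mugnai, C. Seis, E. Spadaro, *Global solutions to the volume-preserving mean-curvature flow*, Calc. Var. Partial Differential Equations 55 (2016), Art. 18.
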